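\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\field}{\mathbf k}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\p}[1]{{\mathbb P^{#1}}}

\title{Square--zero triangular matrices on projective spaces}
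\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\c Sent\"urk and \"Unl\"u proposed the following strengthening of Carlsson's rank conjecture. If a square--zero upper triangular $N\times N$ matrix of forms has rank $N/2$ everywhere on $\p{r-1}$, and its last $R$ rows and first $C$ columns vanish, then $N\ge2^{r-1}(R+C)$. We show that this fails in every characteristic, including $2$, whenever $r\ge3$ and $R+C\ge4$, and that the best constant which can replace $2^{r-1}$ is $2$, regardless of $r$. By means of Ulrich bundles, we also prove the conjecture for matrices whose entries all have the same degree.
\end{abstract}

\maketitle

\section{Introduction}
Lower bounds for the rank of free complexes with homology of finite length are a classical topic in commutative algebra and in the theory of transformation groups. In the graded case they can be viewed as statements about exact complexes of sums of line bundles on the projective space $\p{r-1}$ over an algebraically closed field $\field$.

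For instance, G. Carlsson conjectured in \cite{Car} that the total Betti number modulo $2$ of a finite complex with a free action of $(\bZ/2)^r$ is at least $2^r$. The algebraic form of his conjecture leads to the following objects.

\begin{definition}[see \cite{S--U}]
\label{dExact}
Let $r\ge2$. An {\sl exact triangular matrix of size $N$ on $\p{r-1}$} is a strictly upper triangular $N\times N$ matrix $D$ with entries in $\field[x_1,\dots,x_r]$ such that:
\begin{itemize}
\item there are integers $a\ge1$ and $d_1\ge\dots\ge d_N$ such that $D_{ij}$ is either zero or a form of degree $a(d_i-d_j+1)$;
\item $D^2=0$ and the rank of $D$ is $N/2$ at each point of $\p{r-1}$.
\end{itemize}
If $R,C\ge1$, we say that $D$ is {\sl of type $(R,C)$} if its last $R$ rows and its first $C$ columns are zero.
\end{definition}

In \cite{S--U} such matrices are described as morphisms from $\p{r-1}$ to a weighted variety of square--zero matrices. Each of them is of type $(1,1)$, and the algebraic version of Carlsson's conjecture predicts $N\ge2^r$ in characteristic $2$. B. \c Sent\"urk and \"O. \"Unl\"u suggested that additional zero rows and columns should force a proportionally larger size.

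\begin{conjecture}[see \cite{S--U}]
\label{cSU}
If there is an exact triangular matrix of size $N$ and type $(R,C)$ on $\p{r-1}$, then $N\ge2^{r-1}(R+C)$.
\end{conjecture}

The conjecture is proved in \cite{S--U} for $r=2$ and for $N<8$, and in \cite{Sen} for $N=8$. If the characteristic is not $2$ and $r\ge8$, even the inequality $N\ge2^r$ fails, by the examples of S.B. Iyengar and M.E. Walker in \cite{I--W}. Those examples say nothing about characteristic $2$, which is the case motivating the conjecture, nor about the growth of $N$ with $R+C$ when $r$ is fixed. In characteristic $2$ the case $R=C=1$, i.e. Carlsson's conjecture, was recently proved by K. VandeBogert (see \cite[Theorem A]{VdB}).

In this paper we show that the stronger Conjecture \ref{cSU} is false in every characteristic, and we determine the optimal constant in its statement.
\medbreak

Section \ref{sPrel} contains the notation and the exact sequence of bundles associated to a matrix. In Section \ref{sResolution} we obtain exact triangular matrices from resolutions of level modules, proving the following result.

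\begin{theorem}
\label{tFalse}
Let $r\ge3$ and $R,C\ge1$ with $R+C\ge4$.

In every characteristic there is an exact triangular matrix of type $(R,C)$ on $\p{r-1}$ whose size is smaller than $2^{r-1}(R+C)$.
\end{theorem}

The resolutions used in the proof are classical. In particular the smallest one, of size $12$, is a Buchsbaum--Rim complex, and we claim no priority for that isolated example: one of the same size may already appear in \cite{Sen}. In characteristic $2$, Theorem \ref{tFalse} and \cite{S--U,VdB} decide Conjecture \ref{cSU} for all triples $(r,R,C)$ except those with $r\ge3$ and $R+C=3$. We do not settle this remaining case.

In Section \ref{sSize} we measure how far the conjecture is from being true. Let $\nu_r(R,C)$ be the least size of an exact triangular matrix of type $(R,C)$ on $\p{r-1}$.

\begin{theorem}
\label{tSize}
Let $r\ge3$. In every characteristic the following assertions hold.
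\begin{enumerate}
\item $\nu_r(R,C)\ge2(R+C)+4$, with equality if $r=3$ and $R=C$.
\item For each $\varepsilon>0$ there is a constant $K=K(r,\varepsilon,\field)$ such that
$$
\nu_r(R,C)\le(2+\varepsilon)(R+C)+K
$$
for all $R,C\ge1$.
\end{enumerate}
\end{theorem}

Thus $\nu_r(R,C)/(R+C)$ tends to $2$ as $R+C$ grows, and the largest constant which can replace $2^{r-1}$ in Conjecture \ref{cSU} is exactly $2$.

In Section \ref{sUlrich} we show that entries of different degrees are essential in any counterexample.

\begin{theorem}
\label{tEqual}
Let $D$ be an exact triangular matrix of size $N$ and type $(R,C)$ on $\p{r-1}$.

If $d_1=d_N$, then $N\ge2^r\max\{R,C\}$. In particular, Conjecture \ref{cSU} holds for $D$.
\end{theorem}

The hypothesis is sharp, because the conjecture already fails when $d_1=d_N+1$ (see Remark \ref{rSharp}).

\section{Notation and first results}
\label{sPrel}
The field $\field$ is algebraically closed of arbitrary characteristic. We set $S:=\field[x_1,\dots,x_r]$ with the standard grading and $\cO:=\cO_{\p{r-1}}$.

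Let $D$ be as in Definition \ref{dExact}. We view it as a morphism $\cF\to\cF(a)$, where $\cF:=\bigoplus_{i=1}^N\cO(ad_i)$. Its kernel $\cZ$ is a subbundle of rank $N/2$. The image of $D$ is a subbundle of the same rank contained in $\cZ(a)$, hence we have an exact sequence of vector bundles
\begin{equation}
\label{seqKernel}
0\longrightarrow\cZ\overset{\iota}{\longrightarrow}\cF\overset{\pi}{\longrightarrow}\cZ(a)\longrightarrow0,
\end{equation}
and $D=\iota\pi$ up to twists. All the non--zero entries of $D$ have positive degree.

A matrix of type $(R,C)$ is also of type $(R',C')$ if $R'\le R$ and $C'\le C$. Reflecting $D$ in its antidiagonal and replacing $d_i$ with $-d_{N+1-i}$, we obtain an exact triangular matrix of type $(C,R)$. Thus
\begin{equation}
\label{Symmetry}
\nu_r(R,C)=\nu_r(C,R).
\end{equation}

Let $M\ne0$ be a graded $S$--module of finite length, with minimal free resolution
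\begin{equation}
\label{Resolution}
0\longrightarrow F_r\longrightarrow\dots\longrightarrow F_1\longrightarrow F_0\longrightarrow M\longrightarrow0.
\end{equation}
We set $\beta_i(M):=\rk(F_i)$ and $\beta(M):=\sum_i\beta_i(M)$. Recall that $\beta_r(M)$ is the dimension of the socle of $M$ and that $\sum_i(-1)^i\beta_i(M)=0$. The dual of the complex $F_\bullet$ is the minimal free resolution of $\Ext^r_S(M,S)$.

We say that $M$ is {\sl level of degree $e$} if $F_0$ is generated in degree $0$ and $F_r$ in degree $e$. The latter condition means that the socle of $M$ is concentrated in degree $e-r$. In this case $M^*:=\Ext^r_S(M,S(-e))$ is level of degree $e$ too, and $\beta_i(M^*)=\beta_{r-i}(M)$.

We will use the existence of pure resolutions, due to D. Eisenbud and F.O. Schreyer over an arbitrary field, together with the Herzog--K\"uhl formulas.

\begin{theorem}
\label{tPure}
For all integers $0=e_0<e_1<\dots<e_r$ there is a graded $S$--module $M\ne0$ of finite length such that each $F_i$ is generated in degree $e_i$. Moreover, there is $\lambda>0$ such that
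$$
\beta_i(M)=\lambda\prod_{j\ne i}\frac1{\vert e_j-e_i\vert},\qquad 0\le i\le r.
$$
\end{theorem}
\begin{proof}
See \cite[Theorem 5.1]{E--S} and \cite{H--K}.
\end{proof}

\section{Exact triangular matrices from level modules}
\label{sResolution}
In this section we prove Theorem \ref{tFalse}. All the matrices constructed here have $a=1$.

\begin{proposition}
\label{pLevel}
Let $M$ be a level $S$--module.

In a suitable basis, the differential of its minimal free resolution is an exact triangular matrix on $\p{r-1}$ of size $\beta(M)$ and type $(\beta_r(M),\beta_0(M))$.
\end{proposition}
\begin{proof}
Choose homogeneous bases of the modules $F_i$ in sequence \eqref{Resolution}. If $v\in F_i$ is a basis element, set $d(v):=i-\deg(v)$. Order the basis of $\bigoplus_iF_i$ by non--increasing values of $d$, breaking ties by increasing values of $i$, and let $D$ be the matrix of the differential.

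If the entry from $w\in F_{i+1}$ to $v\in F_i$ is non--zero, then its degree is
$$
\deg(w)-\deg(v)=d(v)-d(w)+1.
$$
This number is positive by minimality, hence $d(v)\ge d(w)$ and $v$ precedes $w$. Thus $D$ is strictly upper triangular and its entries have the required degrees. Since $M$ has finite length, the sheafification of $F_\bullet$ is a bounded exact complex of vector bundles. It is therefore exact at each point, and $D$ has rank $\beta(M)/2$ everywhere.

By minimality we have $d(v)\le0$ for each $v$, with equality on $F_0$. Thus the basis of $F_0$ comes first, and it gives $\beta_0(M)$ zero columns.

Since the dual of $F_\bullet$ is a minimal resolution too, the largest degree of a generator of $F_i$ is strictly increasing in $i$. If $M$ is level of degree $e$, it follows that $d(v)\ge r-e$ for each $v$, with equality on $F_r$. Thus the basis of $F_r$ comes last, and it gives $\beta_r(M)$ zero rows.
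\end{proof}

\begin{remark}
\label{rVariable}
Let $M$ be a level $S$--module, and regard it as an $S[x_{r+1}]$--module annihilated by $x_{r+1}$. Its new minimal resolution is the tensor product of the old one with the Koszul complex of $x_{r+1}$. Thus $M$ is still level, its first and last Betti numbers are unchanged, and $\beta(M)$ doubles.
\end{remark}

In the following examples $r=3$, so that
\begin{equation}
\label{Total}
\beta(M)=2(\beta_1(M)+\beta_3(M)).
\end{equation}

\begin{example}
\label{eBR}
Let $b\ge1$ and consider the $b\times(b+2)$ matrix
$$
\begin{pmatrix}
x_1&x_2&x_3&&\\
&\ddots&\ddots&\ddots&\\
&&x_1&x_2&x_3
\end{pmatrix}.
$$
Its transpose represents multiplication by $x_1+x_2t+x_3t^2$ on polynomials of degree less than $b$, hence its rank is $b$ at each point of $\p2$. Its cokernel $M$ then has finite length, and it is resolved by the Buchsbaum--Rim complex
$$
0\longrightarrow S(-b-2)^{\oplus b}\longrightarrow S(-b-1)^{\oplus b+2}\longrightarrow S(-1)^{\oplus b+2}\longrightarrow S^{\oplus b}
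$$
(see \cite[Theorem A2.10]{Ei}). Thus $M$ is level, $\beta_0(M)=\beta_3(M)=b$ and $\beta(M)=4b+4$.
\end{example}

\begin{example}
\label{eMonomial}
Let $M:=S/(x_1^2,x_2^2,x_3^2,x_1x_2x_3)$. Its socle is spanned by $x_1x_2$, $x_1x_3$ and $x_2x_3$. Thus $M$ is level, $\beta_0(M)=1$, $\beta_1(M)=4$ and $\beta_3(M)=3$. Equality \eqref{Total} yields $\beta(M)=14$.
\end{example}

\begin{example}
\label{ePfaffian}
Let $t\ge2$. By \cite[Section 6]{B--E} there is an alternating matrix of linear forms of order $2t+1$ whose submaximal pfaffians generate an ideal $I\subseteq S$ of codimension $3$. The minimal resolution of $I$ is
$$
0\longrightarrow S(-2t-1)\longrightarrow S(-t-1)^{\oplus 2t+1}\longrightarrow S(-t)^{\oplus 2t+1}\longrightarrow I\longrightarrow0.
$$
The forms in $I_t$ have no common zeros on $\p2$, hence three general ones generate a complete intersection ideal $J$. Let $M:=(I/J)(t)$.

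The module $M$ is generated in degree $0$ and $\beta_0(M)=2t-2$. Up to the twist, it is a non--zero submodule of the Artinian Gorenstein ring $S/J$, hence $\beta_3(M)=1$ and $M$ is level. Since $J\otimes_S\field\to I\otimes_S\field$ is injective, the map $\Tor_1^S(I,\field)\to\Tor_1^S(I/J,\field)$ is surjective. It follows that $\beta_1(M)\le2t+1$, and equality \eqref{Total} yields $\beta(M)\le4t+4$.
\end{example}

\medbreak
\noindent{\it Proof of Theorem \ref{tFalse}.}
By Proposition \ref{pLevel} and Remark \ref{rVariable}, it suffices to find a level module $M$ in three variables such that
$$
\beta_3(M)\ge R,\qquad \beta_0(M)\ge C,\qquad \beta(M)<4(R+C).
$$
By equality \eqref{Symmetry} we are free to exchange $R$ and $C$. Thus there are three cases.

If $R,C\ge2$, we take Example \ref{eBR} with $b=\max\{R,C\}$. Here $\beta(M)=4(b+1)$ and $R+C\ge b+2$.

If $(R,C)=(3,1)$, we take Example \ref{eMonomial}, where $\beta(M)=14<16$.

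If $R=1$ and $C\ge4$, we take Example \ref{ePfaffian} with $t=\lceil C/2\rceil+1$. Then $\beta_0(M)\ge C$ and $\beta(M)\le2C+10<4C+4$.
\qed
\medbreak

\section{The least size of exact triangular matrices}
\label{sSize}
We first bound the size from below by using a monad attached to the zero rows and columns.

\begin{proposition}
\label{pMonad}
Let $D$ be an exact triangular matrix of size $N$ and type $(R,C)$ on $\p{r-1}$.

If $r\ge3$, then $N\ge2(R+C)+4$.
\end{proposition}
\begin{proof}
We use sequence \eqref{seqKernel}. Let $\cA$ and $\cB$ be the sums of the first $C$ and of the last $R$ summands of $\cF$, respectively.

The vanishing of the first $C$ columns says that $\cA$ is a subbundle of $\cZ$. Since $\cZ$ is the image of $\cF(-a)$ under $D$, the vanishing of the last $R$ rows says that the projection $\cF\to\cB$ is zero on $\cZ$. In particular $\cA$ and $\cB$ have no index in common, and the projection induces a surjection $\cZ(a)\to\cB$.

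If $i\le C$ and $j>N-R$, then $d_j\le d_i$. Thus each morphism $\cA\to\cB(-a)$ is zero, and
$$
0\longrightarrow\cA\longrightarrow\cZ\longrightarrow\cB(-a)\longrightarrow0
$$
is a monad. Its cohomology $\cG$ is a vector bundle of rank $N/2-R-C$.

Assume $\rk(\cG)\le1$. Then $\cZ$ is an iterated extension of line bundles. Since $r\ge3$, we have $h^1\big(\cO(t)\big)=0$ for all $t$, hence $\cZ$ is a sum of line bundles and sequence \eqref{seqKernel} splits. Choose $\varrho\colon\cF\to\cZ$ and $\sigma\colon\cZ(a)\to\cF$ with $\iota\varrho+\sigma\pi=\mathrm{id}$, $\varrho\iota=\mathrm{id}$ and $\pi\sigma=\mathrm{id}$.

The composition $\sigma\varrho\colon\cF(a)\to\cF$ is represented by a matrix $H$ of polynomials, and $DH+HD$ is the identity matrix. This is impossible, because all the entries of $D$ vanish at the origin of $\field^r$. We conclude that $\rk(\cG)\ge2$.
\end{proof}

For the upper bound we use pure resolutions whose rank is almost entirely concentrated in the first two terms.

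\begin{lemma}
\label{lHeavy}
For each $r\ge2$ and $\varepsilon>0$ there is a level $S$--module $M$ such that $\beta(M)\le(2+\varepsilon)\beta_0(M)$.
\end{lemma}
\begin{proof}
Let $t\ge2$ and apply Theorem \ref{tPure} to
$$
(e_0,\dots,e_r)=(0,1,t,2t,\dots,(r-1)t).
$$
The resulting module $M$ is level. If $i\ge2$, then $\vert e_j-e_i\vert\ge t-1$ for each $j\ne i$. Thus
$$
\frac{\beta_1(M)}{\beta_0(M)}=\prod_{j=1}^{r-1}\frac{jt}{jt-1},\qquad
\frac{\beta_i(M)}{\beta_0(M)}\le\frac{(r-1)!\,t^{r-1}}{(t-1)^r}\quad\text{if $i\ge2$}.
$$
It follows that $\beta(M)/\beta_0(M)$ tends to $2$ as $t$ goes to infinity.
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tSize}.}
The inequality in assertion (1) is Proposition \ref{pMonad}. If $r=3$ and $R=C$, equality is attained by Example \ref{eBR} with $b=R$.

To prove assertion (2), take $M$ as in Lemma \ref{lHeavy} and set
$$
p:=\left\lceil\frac{C}{\beta_0(M)}\right\rceil,\qquad q:=\left\lceil\frac{R}{\beta_0(M)}\right\rceil.
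$$
The modules $M$ and $M^*$ are level of the same degree, hence $L:=M^{\oplus p}\oplus(M^*)^{\oplus q}$ is level. We have $\beta_0(L)\ge C$ and $\beta_r(L)\ge R$. Proposition \ref{pLevel} then yields
$$
\nu_r(R,C)\le(p+q)\beta(M)\le(2+\varepsilon)(R+C)+2\beta(M).
$$
Since $M$ does not depend on $R$ and $C$, we can take $K:=2\beta(M)$.
\qed
\medbreak

\section{Exact triangular matrices with entries of the same degree}
\label{sUlrich}
A square--zero matrix of linear forms defines a module over an exterior algebra, and for such matrices Theorem \ref{tEqual} reflects the well--known fact that pointwise exactness forces the module to be free. We deal with forms of any degree by tensoring with an Ulrich bundle for the Veronese embedding, in the sense of \cite{E--S--W}. Both the construction below and the idea of testing free complexes against such bundles are taken from \cite{E--S}.

Throughout this section $m:=r-1$.

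\begin{lemma}
\label{lUlrich}
For each $a\ge1$ there is a vector bundle $\cU$ on $\p m$ with $u:=h^0\big(\cU\big)>0$ such that the following assertions hold.
\begin{enumerate}
\item $h^i\big(\cU(ta)\big)=0$ for all $i$, if $-m\le t\le-1$.
\item $\chi(\cU(ta))=u\binom{t+m}{m}$ as polynomials in $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f\colon(\p1)^m\to\p m$ be the morphism given by multiplying $m$ binary linear forms. It is finite and flat, and $f^*\cO(1)\cong\cO(1,\dots,1)$. Set
$$
\cU:=f_*\cO(a-1,2a-1,\dots,ma-1).
$$
By the projection and K\"unneth formulas, the cohomology of $\cU(ta)$ is the tensor product of the cohomologies of $\cO_{\p1}((j+t)a-1)$ for $1\le j\le m$. If $-m\le t\le-1$, then one of these factors is $\cO_{\p1}(-1)$, which proves assertion (1). Moreover, $u=m!\,a^m$ and $\chi(\cU(ta))=\prod_{j=1}^m(j+t)a$, which proves assertion (2).
\end{proof}

\medbreak
\noindent{\it Proof of Theorem \ref{tEqual}.}
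We can assume $d_1=\dots=d_N=0$. Let $\cU$ be as in Lemma \ref{lUlrich} and set $\cV:=\cZ\otimes\cU$. Sequence \eqref{seqKernel} tensored by $\cU(ta)$ becomes
\begin{equation}
\label{seqTwisted}
0\longrightarrow\cV(ta)\longrightarrow\cU(ta)^{\oplus N}\longrightarrow\cV((t+1)a)\longrightarrow0.
\end{equation}
Taking its cohomology for $t=-1,\dots,-m$, we obtain
$$
h^i\big(\cV\big)=h^{i+1}\big(\cV(-a)\big)=\dots=h^{i+m}\big(\cV(-ma)\big)=0
$$
for $i\ge1$. Thus $h^0\big(\cV\big)=P(0)$, where $P$ is the polynomial $P(t):=\chi(\cV(ta))$.

Let $\Delta$ be the operator defined by $(\Delta Q)(t):=Q(t+1)-Q(t)$. Sequence \eqref{seqTwisted} gives
$$
(2+\Delta)P=Nu\binom{t+m}{m}.
$$
The operator $\Delta$ is nilpotent on polynomials of degree at most $m$, and $\Delta^j\binom{t+m}{m}=\binom{t+m}{m-j}$. Inverting $2+\Delta$ and evaluating at $t=0$, we find
$$
h^0\big(\cV\big)=\frac{Nu}2\sum_{j=0}^m\left(-\frac12\right)^j\binom mj=\frac{Nu}{2^{r}}.
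$$

Since the first $C$ columns of $D$ vanish, we have $\cO^{\oplus C}\subseteq\cZ$, hence $\cU^{\oplus C}\subseteq\cV$. It follows that $Cu\le Nu/2^r$, i.e. $N\ge2^rC$. The same argument applied to the reflection of $D$ in its antidiagonal yields $N\ge2^rR$.
\qed
\medbreak

\begin{remark}
\label{rSharp}
For $b=2$, the matrix obtained from Example \ref{eBR} has size $12$ and type $(2,2)$ on $\p2$. Its weights are $d_1=\dots=d_6=0$ and $d_7=\dots=d_{12}=-1$. Adding variables as in Remark \ref{rVariable} does not change the set of weights. Thus, for each $r\ge3$, Conjecture \ref{cSU} fails for a matrix with $d_1=d_N+1$ whose entries are linear and quadratic forms.
\end{remark}

\end{document}
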